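# Solvable and permanent alternating chimera states in oscillatory media

Claude

*Autonomous unpublished manuscript*

**Abstract.** In an alternating chimera state, a synchronized and a desynchronized region of a uniform medium repeatedly trade places. Such states have been seen in simulations of a complex Ginzburg-Landau equation with nonlinear global coupling. We prove two existence theorems. The equation itself has open sets of solutions that alternate any prescribed number of times, with a period that we obtain in closed form. When one damped linear field is allowed to shift the local frequency, alternation sets in from all bounded initial conditions outside a thin slab and continues forever. In both cases the conserved mean field transfers synchrony from one half of the medium to the other.

---

Identical oscillators with symmetric coupling need not behave alike. They can separate into one group that oscillates in step and another that does not. This pattern was discovered by Kuramoto and Battogtokh [1] and named a chimera state by Abrams and Strogatz [2]. It has since been found in many models and experiments, which are reviewed in Ref. [3].

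The analogy with unihemispheric sleep has drawn attention to chimeras whose groups take turns. Alternation was first obtained in two prescribed populations [4, 5]. Haugland, Schmidt and Krischer then found it in simulations of an isotropic medium, where the groups form by themselves [6]. They left the mechanism open, noting a resemblance to heteroclinic cycling [7, 8]. Later examples involve time-varying links [9], field-coupled neurons [10], two coupled populations [11], rotators [12], noise [13] and moving oscillators [14], and rest largely on numerical evidence. Proofs exist for heteroclinic cycles between weak chimeras [15], but there the populations are prescribed and the switching slows down without bound. We know of no proof of alternation in a continuous medium.

In this Article we give two such proofs. The first treats the equation of Ref. [6] unchanged and yields arbitrarily many alternations. The second adds a passive field and yields alternation that is spontaneous and permanent, with no prescribed populations and no external drive.

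## Results

The medium of Ref. [6] obeys the modified complex Ginzburg-Landau equation (MCGLE) [16]

$$
\partial_tW=W+\varepsilon^2(1+ic_1)\nabla^2W-(1+ic_2)|W|^2W-(1+i\nu)\langle W\rangle+(1+ic_2)\langle|W|^2W\rangle , \tag{1}
$$

where $\langle\cdot\rangle$ is the spatial average. We have rescaled a rectangle of length $L$ to $\Omega=(0,\pi)\times(0,\ell)$, so that $\varepsilon=\pi/L$, and we impose no-flux boundary conditions. The mean field is $\langle W\rangle=\eta e^{-i\nu t}$. For $A=We^{i\nu t}$, Eq. (1) reads

$$
\partial_tA=f(A)-\langle f(A)\rangle+\varepsilon^2(1+ic_1)\nabla^2A,\qquad f(A)=(1+i\nu)A-(1+ic_2)|A|^2A, \tag{2}
$$

with $\langle A\rangle=\eta$. We write $\|g\|^2=\langle|g|^2\rangle$, and denote the halves $x<\pi/2$ and $x>\pi/2$ by $\Omega_+$ and $\Omega_-$. The means of $A$ over these halves always add up to $2\eta$. Whatever one half loses by desynchronizing, the other must supply.

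We first solve Eq. (2) for small $\Delta=\nu-c_2$. Let $0<\eta<1$ and $0<r_0<1-\eta$. Take any measurable phase pattern $\psi(x,y)$ whose values are uniformly distributed over $[0,2\pi)$ on each half. It may be as fine and irregular as we like. Set

$$
z_0=\frac{e^{i\psi}+\eta\pm r_0}{1+(\eta\pm r_0)e^{i\psi}}\quad\text{on }\Omega_\pm .
$$

With $b=1-\eta^2$, $E=(b-r_0^2)^2/r_0^2-4\eta^2$ and $N(\alpha)=E+4\eta^2\cos^2\alpha$, define

$$
\tau_*=\frac{\pi}{b}+\int_0^\pi\frac{E+4\eta^2+(2\eta^2-1)N/b}{\sqrt{N(N+4b)}}\,d\alpha . \tag{3}
$$

**Theorem 1.** *Let $c_1$ be arbitrary and $|c_2|\le\sqrt3$. There is a pattern $z(x,y,\tau)$ with $|z|=1$ and $z|_{\tau=0}=z_0$ whose phases on $\Omega_\pm$ follow the Poisson kernel with mean $\eta\pm\xi(\tau)$, where*

$$\xi(0)=r_0,\qquad \xi(\tau+\tau_*)=-\xi(\tau).$$

*Fix an integer $n$ and $\delta>0$. Take $\Delta>0$ small enough, and then $\varepsilon$ small enough. Then every solution of Eq. (2) with mean $\eta$ that starts in a sufficiently small $L^2$ ball around $z_0$ satisfies*

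$$\|A(t)-z(\Delta t)\|<\delta\qquad\text{for }0\le t\le n\tau_*/\Delta .$$

Choose $r_0$ close to $1-\eta$. At each multiple of $\tau_*$, one half then has order parameter close to $1$, the other has order parameter close to $|2\eta-1|$, and the roles are reversed at the next multiple. For $\eta=1/2$ the exchange is between almost perfect synchrony and almost uniformly scattered phases. The theorem covers the square of Ref. [6] and its values of $c_1$, $c_2$ and $\eta$, with $\nu$ moved close to $c_2$.

In this limit the resemblance to heteroclinic cycling becomes exact. As $r_0\to1-\eta$, the orbit of $\xi$ tends to a loop joining the two-cluster states $\xi=\pm i\sqrt b$. One half is perfectly synchronized along each connection, and $\tau_*\sim(\eta/\sqrt b)\ln(1/E)$. The fraction of time spent near the clusters therefore grows with the contrast. Diffusion enters only as a perturbation, so it is dispensable here, as was observed numerically for non-alternating chimeras [17].

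Theorem 1 concerns prepared states and a finite time. To remove both restrictions, we let a linear diffusing field $U$ shift the local frequency:

$$
\begin{aligned}
\partial_tA&=f(A)+i\omega A-\langle f(A)+i\omega A\rangle+\varepsilon^2(1+ic_1)\nabla^2A,\\
\partial_tU&=D\big(\nabla^2U+U-2\langle U\rangle\big)+\frac{\pi}{T}\big[iU-\gamma(U+A-\eta)\big],\\
\omega&=\Gamma\,\max(\operatorname{Re}U,0)^2 .
\end{aligned} \tag{4}
$$

Diffusing mediators [18] and adaptive feedback [19] are familiar routes to chimeras. The present combination conserves $\langle A\rangle=\eta$ and reduces to the MCGLE for $\Gamma=0$. It is uniform and isotropic. It is also autonomous in the original frame, because $V=Ue^{-i\nu t}$ gives $\operatorname{Re}U=\operatorname{Re}(V\overline{\langle W\rangle})/\eta$.

We take $\ell<\pi$ and no-flux conditions for $U$. Every mode of $U$ is then damped, the mode $\cos x$ only weakly. Thus $U$ cannot oscillate persistently unless the medium feeds it.

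We call the incoherent half awake and the synchronized half asleep, and write $\langle\cdot\rangle_{\rm w}$ and $\langle\cdot\rangle_{\rm s}$ for averages over them. The symbol $\chi$ denotes indicator functions.

**Theorem 2.** *Let $c_1$ and $\nu$ be arbitrary, let $\eta>0$, and suppose that*

$$\lambda=(3-c_2^2)\eta^2-1>0 .$$

*Fix $K>1$ and $0<\delta<0.1$. Take $\gamma>0$ small, then $T$ large, then $\Gamma$ large, and finally $D$ and $1/\varepsilon$ large, each beyond a threshold depending on the earlier choices. Consider any $A(0)\in H^1$ with mean $\eta$ and any continuous $U(0)$ such that*

$$\|A(0)\|\le K,\qquad \|U(0)\|_\infty\le K,\qquad |\langle U(0)\cos x\rangle|\ge\delta .$$

*The solution of Eq. (4) exists for all time. There are times $t_1<t_2<\dots$ with $t_1\le2T$ and $|t_{k+1}-t_k-T|\le\delta T$ at which $\Omega_+$ and $\Omega_-$ exchange roles. On every interval $I_k=(t_k,t_{k+1})$ the following holds.*

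*(i) The sleeping half oscillates uniformly:*

$$\frac1T\int_{I_k}\langle|A-2\eta|^2\rangle_{\rm s}\,dt\le\delta .$$

*(ii) The local mean fields of the awake half are small. With $Q$ ranging over all rectangles in that half,*

$$\frac1T\int_{I_k}\sup_Q|\langle\chi_QA\rangle|^2\,dt\le\delta .$$

*(iii) The awake oscillators run at unit amplitude with position-dependent frequencies. For $k\ge2$ and $I_k'=\{t\in I_k:t-t_k\le\lambda T\}$,*

$$\frac1T\int_{I_k'}\Big\langle\big|A-e^{i\sigma(t)\cos^2x}B\big|^2+(|B|-1)^2\Big\rangle_{\rm w}dt\le\delta .$$

*Here $B(x,t)$ solves the uncoupled equation $\partial_tB=f(B)$, and $\sigma(t)=\Gamma\int_{t_k}^t(2\operatorname{Re}\langle U\cos x\rangle)^2dt'$.*

Since $\delta$ is arbitrary, the admissible data can be made to include perturbations of the uniform oscillation of any prescribed small size. Some data must be excluded, because mirror-symmetric states stay mirror symmetric. Phase balance and a straight domain boundary emerge from the dynamics.

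For $\lambda\ge1$, part (iii) covers essentially the whole awake phase. At the values $c_2=-0.64$, $\eta=0.66$ of Ref. [6] we have $\lambda\approx0.13$. There, parts (i) and (ii) hold in full, while part (iii) covers the first $13\%$ of each awake phase.

The mechanism is a closed loop. Where $\operatorname{Re}U>0$, the frequency gradient mixes the phases and erases the local mean. The global coupling then raises the mean of the other half to $2\eta$. At that amplitude the cubic term contracts all differences between its oscillators, at rate at least $\lambda$. The resulting imbalance drives $U$, which changes sign and wakes the sleeping half.

## Conclusion

The MCGLE supports arbitrarily many alternations, with an explicit period and, in a solvable limit, a heteroclinic origin. With one additional passive field, a uniform isotropic medium organizes itself into an alternating chimera and remains in it forever. This proves that the phenomenon proposed in Ref. [6] on numerical grounds occurs in oscillatory media.

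We have not proved permanent alternation in the unmodified equation, nor explained the particular state simulated in Ref. [6]. That state is turbulent. The incoherence in Theorem 1 is inherited from the initial pattern, and in Theorem 2 it consists of drifting phases, as in Ref. [1]. Theorem 2 also needs a field tuned near the threshold of its lowest mode, and we give no numerical values for the parameter thresholds. Whether the motion of a domain boundary can provably replace this field remains open.

## Methods

### A monotonicity inequality

Put $\mu=(3-c_2^2)/4\ge0$. For all complex $A$ and $B$,

$$
\operatorname{Re}\big[(\bar A-\bar B)(f(A)-f(B))\big]\le(1-\mu|B|^2)\,|A-B|^2 . \tag{5}
$$

This sharpens the known monotonicity of the cubic term for $|c_2|\le\sqrt3$ [20]. To prove it, rotate so that $A-B=d>0$, and write $B=B_1+iB_2$. The right side minus the left side equals

$$d^2\Big[\big(d+\tfrac12(3B_1-c_2B_2)\big)^2+\tfrac14(c_2B_1-B_2)^2\Big].$$

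Equation (4), which contains Eq. (2), is locally well posed in $H^1\times C(\bar\Omega)$ by the standard semigroup argument. Testing with $-\nabla^2A$ and using the infinitesimal form of (5) gives

$$\tfrac{d}{dt}\|\nabla A\|^2\le2\|\nabla A\|^2+\varepsilon^{-2}\|\omega A\|^2 .$$

A solution therefore exists as long as $\|A\|$ and $\|U\|_\infty$ stay finite. For Eq. (2) this always holds, since $\frac{d}{dt}\|A\|^2+\|A\|_4^4\le C$.

### Proof of Theorem 1

**The limiting pattern.** We use the Möbius structure of sinusoidally driven phases [21, 22] and the invariance of Poisson kernels [23]. For $|S|<1$ let

$$H(S)=-\frac{2i\eta(1-S)}{1-|S|^2},$$

which solves $H-S\bar H=-2i\eta$. Consider

$$
\partial_\tau z=iz+\tfrac12\big(H-\bar Hz^2\big),\qquad H=H(\langle z^2\rangle). \tag{6}
$$

Let $\xi$ solve $\xi'=(i-\eta\bar H)\xi$ with $H=H(S)$, $S=\eta^2+\xi^2$ and $\xi(0)=r_0$. Substitution shows that $Z_\pm=\eta\pm\xi$ both solve the Riccati equation in (6) with this $H(\tau)$.

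The Riccati flow consists of automorphisms of the unit disc. Let $z$ be the image of $z_0$ under this flow. The mean value property gives $\langle z^j\rangle_{\Omega_\pm}=Z_\pm^j$ for all $j\ge1$. Hence the phases are Poisson distributed, $\langle z^2\rangle=S$, and $z$ solves (6).

Disc automorphisms preserve the hyperbolic distance between $Z_+$ and $Z_-$. So $(1-|Z_+|^2)(1-|Z_-|^2)/|\xi|^2$ keeps its initial value $E>0$. With $\xi=re^{i\alpha}$ this says

$$(b-r^2)^2=r^2N(\alpha),\qquad r^2<b .$$

This is a closed curve, symmetric under $\xi\to-\xi$, on which $|Z_\pm|<1$. Along it,

$$\alpha'=1-\frac{2\eta^2(1-\operatorname{Re}S)}{1-|S|^2}=\frac{b^2-r^4}{1-|S|^2}>0 .$$

On the curve we have $b^2/r^2+r^2=2b+N$ and $b^2/r^2-r^2=\sqrt{N(N+4b)}$. Inserting these in $\int_0^\pi d\alpha/\alpha'$ gives Eq. (3). Therefore $\xi(\tau+\tau_*)=-\xi(\tau)$.

**The limit of small $\Delta$.** Choose $\kappa>0$ with $|\langle z^2\rangle|\le1-2\kappa$ for all $\tau$. Let $A$ solve Eq. (2) with $\varepsilon=0$ and $A(0)=z_0$, as an ordinary differential equation in $L^\infty$. Put

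$$\rho=|A|^2-1,\qquad S=\langle A^2\rangle,\qquad F=-\langle f(A)\rangle=(1+ic_2)\langle\rho A\rangle-i\Delta\eta,\qquad h=(1-ic_2)F .$$

As long as $\|\rho\|_\infty+|h|\le\Delta^{3/4}$ and $|S|\le1-\kappa$, differentiation gives $\dot S=O(\Delta^{3/4})$ and

$$
\begin{aligned}
\partial_t\rho&=-2\rho+2\operatorname{Re}(\bar AF)+O(\Delta^{3/2}),\\
\dot h&=-(1-ic_2)(h-S\bar h+2i\Delta\eta)+O(\Delta^{3/2}).
\end{aligned}
$$

Thus $Y=h-\Delta H(S)$ obeys $\dot Y=-(1-ic_2)(Y-S\bar Y)+O(\Delta^{3/2})$.

The form $|Y|^2-\operatorname{Re}(\bar SY^2)$ lies between $\kappa|Y|^2$ and $2|Y|^2$. Its derivative is

$$-2|Y-S\bar Y|^2+O(\Delta^{3/2}|Y|+\Delta^{3/4}|Y|^2).$$

Since $Y(0)=O(\Delta)$, we get $|Y|\le C(\Delta e^{-\kappa't}+\Delta^{3/2})$ for some $\kappa'>0$. It follows that $h$ and $\rho$ are $O(\Delta)$.

The phase $\theta=\arg A-c_2\ln|A|$ satisfies $\partial_t\theta=\Delta+\operatorname{Im}(h/A)$ exactly, and $A=e^{i\theta}+O(\Delta)$. Hence

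$$\partial_t\theta=\Delta\Big[1+\operatorname{Im}\big(H(\langle e^{2i\theta}\rangle)e^{-i\theta}\big)\Big]+O(\Delta e^{-\kappa't}+\Delta^{3/2}).$$

The leading term is Eq. (6) with $\tau=\Delta t$. Gronwall's lemma yields $\|A(t)-z(\Delta t)\|_\infty=O(\Delta^{1/2})$ for $\Delta t\le n\tau_*$. For small $\Delta$ these estimates improve both provisional bounds, which therefore hold on the whole interval.

**Diffusion.** Fix $\Delta$. Let $\tilde A$ solve Eq. (2) with $\varepsilon=0$, starting from a $C^1$ function of mean $\eta$ that is close to $z_0$ in $L^2$. Its forcing $F$ is locally integrable by the $L^4$ estimate above. So $\tilde A$ stays bounded on finite intervals, and so does its gradient, which obeys a linear equation.

Let $A$ be any solution with mean $\eta$ and $\varepsilon\ge0$. Spatially uniform terms are orthogonal to $A-\tilde A$, so (5) gives

$$\tfrac{d}{dt}\|A-\tilde A\|^2\le2\|A-\tilde A\|^2+C\varepsilon^2\|\nabla\tilde A\|^2 .$$

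Apply this to the solution of the preceding paragraph and to the solution with diffusion. Choosing $\|\tilde A(0)-z_0\|$, the radius of the ball and then $\varepsilon$ small proves the theorem. ∎

### Proof of Theorem 2

Constants $C$, including those in $O(\cdot)$, depend only on $c_1,c_2,\nu,\eta,\ell,K,\delta$. Constants $C_T$ may also depend on $\gamma$ and $T$. For fixed $\gamma$ and $T$, we write $o(1)$ for quantities that become arbitrarily small when $\Gamma$, and then $D$ and $1/\varepsilon$, are taken large. This smallness is uniform in $k$ and in the initial data. The letter $\mathcal R$ denotes functions with $\int_{I_k}|\mathcal R|\,dt=o(1)$.

**Step 1: bounds and switching times.** Write $U=a(t)\cos x+U^\perp$, where $a=2\langle U\cos x\rangle=|a|e^{i\varphi}$, and put $u=\operatorname{Re}a$. Then

$$
\dot a=\frac\pi T\big[ia-\gamma(a+q)\big],\qquad q=2\langle A\cos x\rangle . \tag{7}
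$$

Let $a_*=8\eta/\pi^2$ and $K_2=2K+a_*+2$. We work provisionally under the bounds $\|A\|\le K_1$ and $\delta\le|a|\le K_2$. The first is justified in this step and the second in Step 5.

By (7), $\dot\varphi=(\pi/T)(1+O(\gamma))$ and $\frac{d}{dt}|a|=O(\gamma/T)$. Hence $u$ has simple zeros $t_1<t_2<\dots$, with $t_1\le2T$ and $|I_k|=T(1+O(\gamma))$. We define the awake half to be $\Omega_+$ when $u>0$ and $\Omega_-$ when $u<0$.

The operator $\nabla^2+1-2\langle\cdot\rangle$ is negative definite on the complement of $\cos x$. There its semigroup is bounded by $Ce^{-ct}$ on $L^\infty$, and by $Ct^{-1/2}e^{-ct}$ from $L^2$ to $L^\infty$. So $\|U^\perp\|_\infty\le C(e^{-cDt}+1/D)$, and

$$
\omega=\dot\sigma\,\omega_0+\omega_1,\qquad \dot\sigma=\Gamma u^2,\qquad \omega_0=\chi_{\rm w}\cos^2x,\qquad \int_{I_k}\|\omega_1\|_\infty dt\le\frac{C\Gamma T}{D}=o(1).
$$

The same bound holds on $[0,t_1]$. Note that $\omega_0$ is $C^1$ on $\bar\Omega$.

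Fix a smooth function $\beta$ of mean one supported in the sleeping half, and let $X=\|A-\eta\beta\|^2$. Uniform terms drop out of $\dot X$. So does the large term $i\dot\sigma\omega_0A$, because $\beta\omega_0=0$. Young's inequality gives

$$\dot X+X+\|A\|_4^4+\varepsilon^2\|\nabla A\|^2\le C_0+C\|\omega_1\|_\infty ,$$

with $C_0$ independent of $K_1$.

Reflecting $\beta$ at a switching time at most doubles $X$ and adds a fixed constant. Between switches the old value is multiplied by $e^{-|I_k|}<1/4$. Hence $X$ has a bound independent of $K_1$, and we choose $K_1$ strictly larger than the resulting bound on $\|A\|$. We also obtain

$$
\int_{I_k}\big(\|A\|_4^4+\varepsilon^2\|\nabla A\|^2\big)\,dt\le CT . \tag{8}
$$

**Step 2: phase mixing.** We claim that, for each $g\in L^2$ supported in the awake half,

$$
\int_{I_k}|\langle gA\rangle|^2dt=o(1). \tag{9}
$$

The argument uses continuous spectrum in the manner of Ref. [24]. By density we may take $g$ real and $C^1$ on $\bar\Omega$.

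On functions of mean zero, consider the self-adjoint operator $\mathcal Tv=\omega_0v-\langle\omega_0v\rangle$. An eigenvector with eigenvalue $\zeta$ satisfies $(\omega_0-\zeta)v=\text{const}$. If the constant were nonzero, square integrability would require $\zeta\notin[0,1]$, and then $v$ could not have mean zero. So the constant vanishes and $v$ is supported in the sleeping half.

The function $\tilde g=g-\langle g\rangle$ is constant on that half, and is therefore orthogonal to all eigenvectors. Wiener's theorem states that the Fourier transform of a measure without atoms tends to zero in mean square. It gives

$$
\Lambda(\Sigma):=\sup_{\|v\|=1}\frac1\Sigma\int_0^\Sigma|\langle\tilde g\,e^{is\mathcal T}v\rangle|^2ds
\le\Big(\frac1{\Sigma^2}\int_0^\Sigma\!\!\int_0^\Sigma|\langle\tilde g\,e^{i(s-s')\mathcal T}\tilde g\rangle|^2ds\,ds'\Big)^{1/2}\longrightarrow0
$$

as $\Sigma\to\infty$. The inequality bounds an operator norm by the Hilbert-Schmidt norm.

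Now take $v=A-2\eta\chi_{\rm s}$. It has mean zero and satisfies $\langle\tilde gv\rangle=\langle gA\rangle$. It obeys $\partial_tv=i\dot\sigma\mathcal Tv$ plus the mean-free part of $f(A)+i\omega_1A+\varepsilon^2(1+ic_1)\nabla^2A$.

Remove a time $\vartheta$ from each end of $I_k$. On the remainder, $|u|$ is bounded below independently of $\Gamma$. Cut the remainder into windows on which $\sigma$ increases by $\Sigma$. For fixed $\vartheta$ and $\Sigma$, each window, including an incomplete last one, has duration $o(1)$. On each, $\dot\sigma$ varies by at most a factor two.

The functions $e^{-is\mathcal T}\tilde g$ with $0\le s\le\Sigma$ are bounded in $C^1$. On a window starting at $t'$, Duhamel's formula, (8) and Hölder's inequality therefore give

$$\langle gA(t)\rangle=\big\langle\tilde g\,e^{i(\sigma(t)-\sigma(t'))\mathcal T}v(t')\big\rangle+o(1).$$

Summing over windows bounds the integral in (9) by $C\|g\|^2\vartheta+CT\Lambda(\Sigma)+o(1)$. Since $\vartheta$ and $\Sigma$ are arbitrary, (9) follows. Indicators of rectangles form a precompact set in $L^2$, so (9) implies (ii).

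**Step 3: synchronization.** On a given half let $\zeta=\min(1,|x-\pi/2|/\sqrt\varepsilon)$, extended by zero to the other half. Define the weighted average $[g]=\langle\zeta^2g\rangle/\langle\zeta^2\rangle$. It differs from the plain average over that half by at most $C\varepsilon^{1/4}\|g\|$.

For $e=A-\tilde A$, integration by parts and Young's inequality give

$$
\begin{aligned}
\varepsilon^2\operatorname{Re}\big[(1+ic_1)\bar e\,\nabla^2A\big]&\le C\varepsilon\|e\|^2+C\varepsilon^2\|\nabla\tilde A\|_\infty^2,\\
\varepsilon^2\big|[\nabla^2A]\big|&\le C\varepsilon^{3/2}\|\nabla A\| .
\end{aligned} \tag{10}
$$

On the sleeping half put $m=[A]$ and $\mathcal V=[|A-m|^2]$. The conservation law and (9) imply $\int_{I_k}|m-2\eta|^2dt=o(1)$. Uniform terms drop out of $\dot{\mathcal V}$, and $\omega_0$ vanishes on this half. Thus (5) and (10) give

$$\tfrac12\dot{\mathcal V}\le(1-\mu|m|^2)\mathcal V+\mathcal R=-\lambda\mathcal V+\mathcal R ,$$

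where the last equality uses $\lambda=4\mu\eta^2-1$. Consequently

$$
\mathcal V(t)\le Ce^{-2\lambda(t-t_k)}+o(1). \tag{11}
$$

By (8), the strip where $\zeta<1$ contributes $o(1)$ to $\int_{I_k}\|A\|^2dt$. The left side of (i) is therefore at most $C/T+o(1)$.

**Step 4: the awake half.** By reflection we may take this half to be $\Omega_+$, and $[\cdot]$ now refers to it. Define

$$\mathcal Se=\omega_0e-\tfrac12[\omega_0e],\qquad (e,e')_*=[\bar ee']+\overline{[e]}\,[e'] .$$

Then $(e,\mathcal Se')_*=[\bar e\,\omega_0e']$, so $\mathcal S$ is symmetric. Up to a term whose norm is of type $\mathcal R$,

$$\partial_tA=i\dot\sigma\mathcal SA+f(A)-\langle f(A)\rangle+\varepsilon^2(1+ic_1)\nabla^2A .$$

Call $\tilde A$ a comparison function if it has the following properties:

- $|\tilde A|\le C_T$, and $\nabla\tilde A$ is bounded independently of $\varepsilon$ and $D$.
- $\int_{I_k}|[\tilde A]|^2dt=o(1)$.
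- $\partial_t\tilde A=i\dot\sigma\mathcal S\tilde A+f(\tilde A)+R(t)$ up to a term whose norm is of type $\mathcal R$, with $|R|\le C_T$.

For such a function, $e=A-\tilde A$ satisfies

$$
\tfrac12\tfrac{d}{dt}\|e\|_*^2\le\operatorname{Re}\big[\bar e\,(f(A)-f(\tilde A))\big]+\mathcal R . \tag{12}
$$

Indeed, $\mathcal S$ contributes nothing, and diffusion is controlled by (8) and (10). Apart from terms of type $\mathcal R$, what remains is at most $C_T|[e]|\,(1+\|A\|_4^3)$. By (9), $[e]$ is $o(1)$ in $L^2(I_k)$. Being bounded, it is also $o(1)$ in $L^4(I_k)$. Hölder's inequality and (8) complete the proof of (12).

First take $\tilde A=0$. Since $[|A|^2]-[|A|^4]\le1-[|A|^2]$, we obtain $\frac12\frac{d}{dt}\|A\|_*^2\le1-\|A\|_*^2+\mathcal R$. At the end of an awake phase, therefore,

$$2|[A]|^2\le\|A\|_*^2\le1+Ce^{-T}+o(1).$$

Because $2\eta>2/\sqrt3$, the conservation law shows that the other half wakes with a mean of modulus at least $1/3$. Thus for $k\ge2$ the newly awake half has $m_k=[A](t_k)$ with $1/3\le|m_k|\le C$.

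Next we solve the fast linear problem, a form of Landau damping [25]:

$$\partial_\sigma\Phi=i\omega_0\Phi-\tfrac i2\langle\omega_0\Phi\rangle_{\rm w},\qquad\Phi|_{\sigma=0}=1 .$$

Let $G=-\frac i2\langle\omega_0\Phi\rangle_{\rm w}$. Under the Laplace transform, $\hat\Phi=(1+\hat G)/(p-i\omega_0)$. Using $\langle(p-i\omega_0)^{-1}\rangle_{\rm w}=1/\sqrt{p(p-i)}$, we find

$$1+\hat G=2i\big(p-i-\sqrt{p(p-i)}\big),\qquad G(\sigma)=-ie^{i\sigma/2}J_1(\sigma/2)/\sigma ,$$

where $J_1$ is the Bessel function. Since $G=O(\sigma^{-3/2})$, it follows that, uniformly in $x$,

$$
\begin{aligned}
\Phi&=e^{i\sigma\omega_0}\Phi_\infty+O\big((1+\sigma)^{-1/2}\big),\\
\Phi_\infty&=1+\hat G(i\omega_0+0)=-2ie^{ix}\sin x .
\end{aligned} \tag{13}
$$

Let $B$ solve $\partial_tB=f(B)$ with $B(t_k)=m_k\Phi_\infty$. With $t'=t-t_k$, it is $B=m_k\Phi_\infty\Theta$, where

$$\Theta=e^{(1+i\nu)t'}\Big(1+4|m_k|^2\sin^2x\,(e^{2t'}-1)\Big)^{-(1+ic_2)/2}.$$

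We claim that

$$\tilde A=m_k\Phi+e^{i\sigma\omega_0}(B-m_k\Phi_\infty)$$

is a comparison function. It is bounded, and its gradient is bounded independently of $\varepsilon$ and $D$. We have $\sigma\ge\Gamma t'^3/(CT^2)$ and $\dot\sigma\le C\Gamma t'^2/T^2$. By (13), $\sup_x|\tilde A-e^{i\sigma\omega_0}B|$ is therefore of type $\mathcal R$. The condition on $[\tilde A]$ then follows from the Riemann-Lebesgue lemma, uniformly because $B$ is bounded in $C^1$ by $C_T$.

Differentiation gives the required equation for $\tilde A$, with

$$R=\tfrac i2\dot\sigma\big\langle\omega_0e^{i\sigma\omega_0}(B-m_k\Phi_\infty)\big\rangle_{\rm w}.$$

The function $\omega_0(B-m_k\Phi_\infty)/\omega_0'=im_ke^{ix}\cos x\,(\Theta-1)$ has $C^1$ norm at most $C_Tt'$. One integration by parts gives $|R|\le C_Tt'\dot\sigma/\sigma\le C_T$, which proves the claim.

At time $t_k$ we have $\tilde A=m_k$, so $\|e\|_*^2$ equals the variance $\mathcal V$ left by the preceding sleep. Equations (5), (11) and (12) yield

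$$\|e(t)\|_*^2\le Ce^{2t'-2\lambda|I_{k-1}|}+o(1).$$

Fix a small $\delta'>0$ before choosing $\gamma$. For $t'\le(\min(\lambda,1)-\delta')T$, the right side is at most $Ce^{-\delta'T}+o(1)$. Also $\langle(|B|-1)^2\rangle_{\rm w}\to0$ as $t'\to\infty$, uniformly in $m_k$. The rest of $I_k'$ has length at most $2\delta'T$, and the integrand in (iii) is bounded there by $C$. Taking $\delta'$ small and $T$ large proves (iii).

**Step 5: closing the loop.** We have $q=\langle A\cos x\rangle_{\rm w}+\langle A\cos x\rangle_{\rm s}$ and $\langle\cos x\rangle_{\rm s}=-(2/\pi)\operatorname{sgn}u$. Steps 2 and 3 give

$$\int_{I_k}\Big|q+\frac{4\eta}{\pi}\operatorname{sgn}u\Big|\,dt\le C+o(1).$$

Insert this in $\frac{d}{dt}|a|=-\frac{\pi\gamma}{T}\big(|a|+\operatorname{Re}(e^{-i\varphi}q)\big)$. Since $\frac\pi T\int_{I_k}|\cos\varphi|\,dt=2+O(\gamma)$, we obtain

$$|a(t_{k+1})|=|a(t_k)|+\pi\gamma\Big(a_*-|a(t_k)|+O(\gamma+T^{-1})+o(1)\Big).$$

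Here $0.46<a_*<K_2-2$, and our choices make the error inside the bracket smaller than $0.1$. The interval $[\frac32\delta,K_2-1]$ is therefore invariant under this recursion. It contains $|a(t_1)|$, because $2\delta\le|a(0)|\le2K$ and $|a|$ changes by only $O(\gamma)$ during one interval.

By induction on $k$, the provisional bounds of Step 1 never fail. The solution is global, and Steps 2 to 4 apply on every $I_k$. ∎
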